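# All admissible linear estimators of a probability density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which linear estimators of a probability density are admissible among all estimators under integrated squared error. The answer holds on a general sample space and for every sample size $n\ge3$. Apart from degenerate cases, which are also identified, the admissible ones are exactly the histograms with arbitrary bins, arbitrary shapes within the bins, and nonnegative pseudo-counts. Consequently, no admissible linear estimator on $[0,1]^d$ converges faster than $n^{-2/(d+2)}$, even over the affine densities. The same method shows that estimators with a symmetric kernel are inadmissible when the kernel and the bandwidth are chosen from the data, under a bound on the influence of one observation.

## 1. Linear estimation in Gaussian and count models

An estimator is *inadmissible* if another estimator has no larger risk at any parameter value and smaller risk at some value. Otherwise it is *admissible*. A classical problem of decision theory is to find all linear estimators that are admissible when nonlinear competitors are allowed.

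For the normal model, the problem was solved by Cohen (1966) in finite dimensions and by Mandelbaum (1984) in infinite dimensions. In sequence form the result is as follows.

**Theorem 1** (Cohen, 1966; Mandelbaum, 1984). *Let $X_i\sim N(\theta_i,1)$ be independent, with $\theta\in\ell^2$ and loss $\sum_i(\hat\theta_i-\theta_i)^2$. The estimator $AX$ is admissible if and only if $A$ is a self-adjoint Hilbert–Schmidt operator with eigenvalues in $[0,1]$, at most two of which equal $1$.*

Brown and Farrell (1985) solved the problem for finitely many Poisson means, where the admissible class is much smaller. For multinomial probabilities, the relative frequencies are admissible (Alam, 1979), and Brown (1981) gave a general complete class theorem for finite sample spaces.

In density estimation, the linear estimators are those of the form
$$
\delta_x(y)=\frac1n\sum_{i=1}^n k(x_i,y), \tag{1}
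$$
also called delta-sequence estimators (Walter and Blum, 1979). They include histograms, frequency polygons, averaged shifted histograms, and kernel, Bernstein, orthogonal series and linear wavelet estimators. Cline (1988) showed that a kernel is admissible *among kernels* precisely when its Fourier transform takes values in $[0,1]$. This resembles Theorem 1, but it does not cover other competitors. To our knowledge, the counterpart of Theorem 1 for densities has been missing.

The closest structural result concerns exchangeability.

**Theorem 2** (Sariev and Savov, 2024). *Let $\theta>0$, let $P$ be a probability measure on a Polish space, and let $Q_x\ll P$ be a probability kernel. Suppose that $X_1,X_2,\dots$ is exchangeable and that, for every $n\ge0$, the conditional law of $X_{n+1}$ given $X_1,\dots,X_n$ is $(\theta P+\sum_{i\le n}Q_{X_i})/(\theta+n)$. Then there is a countable partition such that, for $P$-almost every $x$, $Q_x$ is $P$ conditioned on the cell containing $x$.*

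Theorem 2 assumes a proper prior whose predictive rule is linear at all sample sizes. Admissibility concerns a single sample size, and an admissible estimator need not be a posterior mean. We show that admissibility nevertheless forces the same kind of partition. Theorems 1 and 2 are not used in the proofs.

Section 2 states the characterization, its consequence for convergence rates, and the result on data-dependent kernels. Section 3 gives examples, and Section 4 discusses what remains open. The proofs are in the appendices.

## 2. Admissibility of density estimators

### 2.1. Risk and linear estimators

Let $S$ be a standard Borel space with a nonzero $\sigma$-finite measure $\nu$. We write $dy$ for $\nu(dy)$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\nu)$. The parameter space $\mathcal F$ consists of all probability densities in $L^2(\nu)$. It contains densities that are positive everywhere.

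We observe $X=(X_1,\dots,X_n)$, drawn independently from $f\in\mathcal F$. An estimator is a jointly measurable function $\delta_x(y)$ with $\delta_x\in L^2(\nu)$ for each $x\in S^n$. Its risk is
$$
R(f,\delta)=\mathrm E_f\|\delta_X-f\|^2 .
$$

A *linear density estimator* is an estimator (1) for which the functions $k_x=k(x,\cdot)$ are integrable and satisfy
$$
\int k_x(y)\,dy=1,\qquad \sup_x\|k_x\|<\infty .
$$
A term not depending on the data can be absorbed into $k$, so affine estimators are included. Fix a positive $p\in\mathcal F$ and put
$$
L=\Bigl\{y:\int p(x)\,|k(x,y)|\,dx>0\Bigr\}.
$$
Up to null sets, $L$ does not depend on $p$, and the estimate vanishes outside $L$. The usual estimators have $L=S$.

### 2.2. A necessary condition for admissibility

In this subsection $\delta$ need not be linear. Write a sample as $x=(w,a)$, where $w\in S^{n-1}$ and $a\in S$.

**Lemma 1.** *Let $T(w,a,b)$ be bounded and measurable, and let it vanish for $b$ outside a set of finite measure. Put $T_x=T(w,a,\cdot)$. Suppose that, for some $\varepsilon>0$,*

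1. *$\iint T(w,a,b)f(a)f(b)\,da\,db\le0$ for all $w$ and all $f\in\mathcal F$;*
2. *$\langle T_x,\delta_x\rangle\ge\varepsilon\|T_x\|^2$ for almost every $x$.*

*Then, for all $f\in\mathcal F$,*
$$
R(f,\delta-\varepsilon T)\le R(f,\delta)-\varepsilon^2\,\mathrm E_f\|T_X\|^2 . \tag{2}
$$
*If every $\delta_x$ is a probability density, then some density-valued estimator satisfies (2) with $\varepsilon^2/2$ in place of $\varepsilon^2$.*

Condition 1 holds whenever $T$ is antisymmetric in $a$ and $b$. Such a correction has expected inner product zero with the true density, whatever that density is. It therefore lowers the risk as soon as it lowers the norm of the estimate.

**Lemma 2.** *Suppose that $\delta$ is admissible and has finite risk at some positive density. Put $q_{ab}=\delta_{(w,a)}(b)$. Then, for almost every $(w,a,b,c)$,*
$$
q_{ab}\,q_{bc}\,q_{ca}=q_{ac}\,q_{cb}\,q_{ba}. \tag{3}
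$$

Both lemmas are proved in Appendix A. Equation (3) is Kolmogorov's reversibility condition for cycles of length three. Brown and Farrell (1985) obtain structural restrictions in the Poisson model by passing to pointwise limits of Bayes estimators, and Eaton (1992) relates admissibility to reversible Markov chains. Our proof constructs an improvement directly from a violation of (3), so it needs no complete class theorem.

### 2.3. Smoothed histograms and their admissibility

Let $S_1,S_2,\dots$ be a finite or countable partition of $L$ into sets of positive measure. Let $g_j$ be a density that is positive on $S_j$ and zero elsewhere, with $\sup_j\|g_j\|<\infty$. Let
$$
0<\rho\le1,\qquad \alpha_j\ge0,\qquad \sum_j\alpha_j=1-\rho .
$$
The kernel
$$
k_x=\rho\,g_j+\sum_i\alpha_i g_i\qquad(x\in S_j) \tag{4}
$$
gives, for samples in $L^n$, the estimator $\delta_x=\sum_j(\alpha_j+\rho\,n_j/n)\,g_j$, where $n_j$ is the number of observations in $S_j$. We call it a *smoothed histogram*. The ordinary histogram has $\rho=1$ and uniform $g_j$.

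**Lemma 3.** *Let $\delta$ be a smoothed histogram, with any $n\ge1$. If $R(f,\delta')\le R(f,\delta)$ for every mixture $f$ of the $g_j$, then $\delta'=\delta$ almost everywhere on $L^n$.*

The proof uses the method of Blyth (1951) with priors carried by a very small subset of $\mathcal F$. This suffices because the loss is strictly convex and the marginal distributions have the same null sets as $\nu^n$ on $L^n$. Komaki (2021) uses Blyth's method in this way for Poisson intensities. To allow $\alpha_j=0$, we combine it with a stepwise argument of the kind in Brown (1981).

We can now state the main result.

**Theorem 3.** *Let $n\ge3$. A linear density estimator is admissible if and only if $k\ge0$ almost everywhere and, up to null sets, one of the following holds.*

*(a) On $L$, the kernel has the form (4) with at least two cells. For $x\notin L$, $k_x$ is an arbitrary mixture of the $g_j$.*

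*(b) The density $k_x$ is the same for all $x\in L$.*

*In particular, when $L=S$, the admissible linear density estimators are exactly the smoothed histograms.*

In the last statement, case (b) is the histogram with one cell. Lemma 3 and Theorem 3 are proved in Appendix A. Samples containing points outside $L$ are handled in Appendix B.

### 2.4. Convergence rates of admissible linear estimators

The cells and shapes in (4) are arbitrary and may depend on $n$. This freedom does not improve the rate of the ordinary histogram.

**Theorem 4.** *Let $S=[0,1]^d$ with Lebesgue measure, $f_0(y)=1$, and $f_i(y)=2y_i$ for $1\le i\le d$. There is $c_d>0$ such that, for every $n\ge3$, every admissible linear density estimator satisfies*
$$
\max_{0\le i\le d}R(f_i,\delta)\ge c_d\,n^{-2/(d+2)} .
$$

See Appendix A for the proof. The projection estimator onto affine functions is linear and has risk $O(1/n)$ at these densities. More generally, projection estimators attain the minimax rate $n^{-2s/(2s+d)}$ over Sobolev balls of smoothness $s$. If $s>1$ and the ball contains $f_0,\dots,f_d$, no linear estimator that is admissible over $\mathcal F$ attains this rate. There is no such conflict in the Gaussian sequence model, where Pinsker's asymptotically minimax filter for Sobolev ellipsoids (see Tsybakov, 2009) satisfies the conditions of Theorem 1.

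### 2.5. Kernels and bandwidths chosen from the data

Data-dependent smoothing makes an estimator nonlinear, so Theorem 3 no longer applies, but Lemma 1 does. Let $S=\mathbb R^d$ with Lebesgue measure, and consider
$$
\delta_x(y)=\frac1n\sum_{i=1}^n H_x(y-x_i). \tag{5}
$$
Here $H_x$ is a square-integrable probability density with $H_x(-z)=H_x(z)$. Its shape and bandwidth matrix may depend on the whole sample in any measurable way. Put
$$
\sigma(x)^2=\int|z|^2H_x(z)\,dz,\qquad \kappa(x)^4=\int|z|^4H_x(z)\,dz .
$$

**Theorem 5.** *Let $n\ge2$. Suppose that there are a set $W\subset(\mathbb R^d)^{n-1}$ of positive measure and constants $\sigma_0>0$ and $C,c\ge0$ such that*
$$
\sigma(w,a)\ge\sigma_0,\qquad \kappa(w,a)\le C+c|a|\qquad(w\in W,\ a\in\mathbb R^d),
$$
*and*
$$
\frac{1+6c^2}{n}+c^4<1 . \tag{6}
$$
*If the estimator (5) has finite risk at some positive density, then it is inadmissible. It is dominated by $\delta-\varepsilon T$, where the correction $\varepsilon T$ depends only on $n,d,W,\sigma_0,C$ and $c$.*

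The correction is a truncated polynomial of degree four, given in Appendix A.

## 3. Examples and a numerical evaluation

**Standard linear estimators.** Let $n\ge3$ and $L=S$. If $\delta$ is admissible, then (4) shows that $\|k_x-k_{x'}\|_{L^1}\in\{0,2\rho\}$ for almost every $(x,x')$.

For the frequency polygon and the averaged shifted histogram on $\mathbb R$ (Scott, 1992), some pairs of distinct $k_x$ overlap and others have disjoint supports. Both estimators are therefore inadmissible. For a convolution kernel, the distance varies continuously from $0$ towards $2$, and the same conclusion follows.

For the Bernstein estimator with at least two bins, the $k_x$ are beta densities whose ratios are strictly monotone. Under (4) such ratios are constant on cells, so this estimator is inadmissible too. In contrast, every histogram on a fixed partition whose cell measures are finite and bounded away from zero is admissible.

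**Bandwidth selectors.** Take $d=1$ and a Gaussian kernel with standard deviation $h(x)$. Suppose that $\lambda_0 s\le h\le s$, where $s^2$ is the unbiased sample variance and $\lambda_0>0$. With $\bar w$ the mean of $w$,
$$
s^2=\frac{\sum_i(w_i-\bar w)^2}{n-1}+\frac{(a-\bar w)^2}{n}.
$$
Hence we may take $c=3^{1/4}n^{-1/2}$, and (6) holds for all $n\ge5$. The risk at a normal density is finite because $\mathrm E(1/s)<\infty$. Theorem 5 thus covers the normal reference rule, and every cross-validation or plug-in rule whose output is confined to such an interval.

**Three sample points.** Let $S=\{1,2,3\}$ with counting measure, and
$$
k_1=(\tfrac34,\tfrac14,0),\qquad k_2=(\tfrac14,\tfrac34,0),\qquad k_3=(0,0,1).
$$
This kernel is not of the form (4). For $n=3$ and $w=(1,3)$, the matrix $q$ and a multiple of the correction from the proof of Lemma 2 are
$$
q=\frac1{12}\begin{pmatrix}6&2&4\\4&4&4\\3&1&8\end{pmatrix},\qquad
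T=\begin{pmatrix}0&16&-7\\-16&0&17\\7&-17&0\end{pmatrix}.
$$
Each row of $T$ has inner product $1/3$ with the corresponding row of $q$, and squared norm at most $545$. Subtracting $T/1635$ when $w=(1,3)$ lowers the risk by at least $f(1)f(3)/4905$.

For $n=2$, the same kernel is admissible. Use the following priors in turn:

1. the point mass at $(0,0,1)$;
2. $f=(\theta,1-\theta,0)$ with $\theta\sim\mathrm{Beta}(1,1)$;
3. $f=(\theta/2,(1-\theta)/2,1/2)$ with $\theta\sim\mathrm{Beta}(\frac12,\frac12)$.

At each step, $\delta$ is the posterior mean on the samples that receive positive probability for the first time. An estimator with no larger risk must therefore agree with $\delta$ on those samples, and the three steps cover $S^2$. For $n=1$, use the first two priors with $\theta\sim\mathrm{Beta}(\frac12,\frac12)$. Thus the condition $n\ge3$ in Theorem 3 cannot be relaxed.

## 4. Discussion and Conclusion

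Theorem 3 describes all admissible linear density estimators for $n\ge3$. In the Gaussian model, smooth linear filters are admissible. In the density model, admissibility forces a linear estimator to pool observations within the cells of a partition, and Theorem 4 shows what this costs in rate.

The corrections in Lemma 2 and Theorem 5 improve the risk without any smoothness assumption on $f$. The gains can be very small, however, and we do not claim that the corrected estimators are admissible. We have not classified the admissible linear estimators for $n=1,2$, and we have not decided whether the bounds on the selector in Theorem 5 can be removed.

## Appendix A. Proofs of Theorems and Lemmas

### Proof of Lemma 1

By condition 2,
$$
\|\delta_x-\varepsilon T_x-f\|^2\le\|\delta_x-f\|^2-\varepsilon^2\|T_x\|^2+2\varepsilon\langle T_x,f\rangle .
$$
The last two terms are bounded, and $\mathrm E_f\langle T_X,f\rangle\le0$ by condition 1. This proves (2).

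For the final assertion, only samples with $T_x\ne0$ need attention. If $\nu(S)<\infty$, then $\mathcal F$ is closed and convex in $L^2$. Projecting the estimate onto $\mathcal F$ does not increase its distance from any $f$.

If $\nu(S)=\infty$, project onto the closed convex set $\{g\ge0,\ \int g\le1\}$, and call the result $g$. Add a function $u$ that spreads the missing mass uniformly over a set of large finite measure. Since $\langle u,f\rangle\ge0$, the loss increases by at most $2\|u\|\|g\|+\|u\|^2$. From a fixed sequence of sets with measures tending to infinity, choose the first for which this bound is at most $\varepsilon^2\|T_x\|^2/2$. ∎

### Proof of Lemma 2

Suppressing $w$, put
$$
D(a,b,c)=q_{ab}q_{bc}q_{ca}-q_{ac}q_{cb}q_{ba},\qquad
U(a,b;c)=q_{bc}q_{ca}+q_{ac}q_{cb}+q_{ac}q_{bc}.
$$
Then $D$ changes sign under every transposition of $a,b,c$, and $U$ is symmetric in $a,b$. Expanding the products gives
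$$
q_{ab}\,U(a,b;c)-q_{ac}\,U(a,c;b)=D(a,b,c). \tag{7}
$$

Suppose that $D\ne0$ on a set of positive measure. For a set $A\subset S$ of finite measure and a number $m$, let $E$ be the set of $(w,a,b,c)$ such that $a,b,c\in A$, $|D|\ge1/m$, and all six values of $q$ in (3) are at most $m$ in absolute value. Choose $A$ and $m$ so that $E$ has positive measure. The set $E$ is invariant under permutations of $a,b,c$. Define
$$
T(w,a,b)=\int 1_E\,\frac{U(a,b;c)}{D(a,b,c)}\,dc,\qquad e(w,a)=\iint 1_E\,db\,dc .
$$
The function $T$ is bounded, vanishes for $b\notin A$, and is antisymmetric in $a,b$.

In the double integral for $\langle T_x,\delta_x\rangle$, exchange $b$ and $c$ and average the two expressions. By (7),
$$
\langle T_x,\delta_x\rangle=\tfrac12\,e(x).
$$
Since $|U/D|\le3m^3$ on $E$, the Cauchy–Schwarz inequality gives $\|T_x\|^2\le9m^6\nu(A)\,e(x)$. Hence Lemma 1 applies. Moreover, $T_x\ne0$ wherever $e(x)>0$, so the improvement is strict at a positive density with finite risk. This contradicts admissibility. ∎

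### Proof of Lemma 3

Let $M=\sup_j\|g_j\|$ and $\Delta=\delta'-\delta$. For mixtures $f$ of the $g_j$ we have $R(f,\delta)\le4M^2$, and hence $\mathrm E_f\|\Delta_X\|^2\le16M^2$.

For $0<\varepsilon\le1$, put $f=\sum_j\theta_jg_j$, and give $\theta$ the Dirichlet distribution with parameters
$$
\beta_j=n\alpha_j/\rho+\varepsilon2^{-j}.
$$
If $x_i\in S_{j_i}$, the marginal density of the sample is proportional to
$$
m_\varepsilon(x)=\prod_{i=1}^n\bigl(\beta_{j_i}+\#\{i'<i:j_{i'}=j_i\}\bigr)\,g_{j_i}(x_i). \tag{8}
$$
The posterior mean is
$$
\delta^\varepsilon_x=\frac{(n/\rho)\,\delta_x+\varepsilon\sum_j2^{-j}g_j}{n/\rho+\varepsilon\sum_j2^{-j}},
$$
so $\|\delta^\varepsilon_x-\delta_x\|\le2M\varepsilon$. Integrating the assumed risk inequality over the prior gives
$$
\int\bigl\{\|\Delta_x\|^2+2\langle\Delta_x,\delta_x-\delta_x^\varepsilon\rangle\bigr\}\,m_\varepsilon(x)\,dx\le0 . \tag{9}
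$$

Let $A_l$ be the set of samples in $L^n$ that visit at least $l$ distinct cells with $\alpha_j=0$. Given the earlier observations, the $i$th factor of (8) has integral at most $n/\rho$. Its integral over the unvisited cells with $\alpha_j=0$ is at most $\varepsilon$. Therefore
$$
\int_{A_l}m_\varepsilon\le\binom nl(n/\rho)^{n-l}\varepsilon^l .
$$

We show by induction on $l$ that $\Delta=0$ almost everywhere on $L^n\setminus A_l$. This is trivial for $l=0$. If it holds for $l$, then (9) and the Cauchy–Schwarz inequality give
$$
\int_{A_l}\|\Delta_x\|^2m_\varepsilon(x)\,dx\le16M^2\varepsilon^2\int_{A_l}m_\varepsilon=O(\varepsilon^{l+2}).
$$
On $A_l\setminus A_{l+1}$, the function $\varepsilon^{-l}m_\varepsilon$ has a positive pointwise limit as $\varepsilon\to0$. Fatou's lemma shows that $\Delta=0$ almost everywhere there. Since $A_{n+1}$ is empty, the lemma follows. ∎

### Proof of Theorem 3

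**Necessity.** Let $\delta$ be admissible. If $k<0$ on a set of positive measure, then by Fubini's theorem $\delta_x(y)<0$ on a set of positive measure, and the positive part of $\delta$ dominates $\delta$. Thus, after a change on a null set, each $k_x$ is a density vanishing outside $L$.

For $u\in L^1$, write $uK=\int u(x)k_x\,dx$. The operator $K$ has norm at most one on $L^1$. Let $\mathcal E$ be the support of the law of $k_X$, $X\sim p$, in the separable space $L^1$, and let $\mathcal C$ be the closed convex hull of $\mathcal E$. The elements of $\mathcal C$ are densities vanishing outside $L$. We have $k_x\in\mathcal C$ for almost every $x$, and hence $uK\in\mathcal C$ for every density $u$.

*Step 1: extension of (3) to $\mathcal C$.* For $u\in L^1$, let $D_u$ be the difference of the two sides of (3) with $q_{ab}=u(b)+k(a,b)$. The set of $u$ for which $D_u=0$ almost everywhere is closed in $L^1$, as is seen by passing to almost everywhere convergent subsequences. By Lemma 2 it contains $\sum_{i<n}k_{w_i}$ for almost every $w$. It therefore contains every sum of $n-1$ elements of $\mathcal E$, with repetitions allowed.

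Take $r_1,\dots,r_m\in\mathcal E$ and $u=(n-1)\sum_it_ir_i$, where $t$ lies in the simplex. The terms $u(a)u(b)u(c)$ in $D_u$ cancel. For fixed $(a,b,c)$, therefore, $D_u$ is a polynomial in $t$ of degree at most two, and on the simplex it equals a quadratic form. For almost every $(a,b,c)$, this form vanishes at the vertices. Because $n-1\ge2$, it also vanishes at an interior point of each edge. Hence all its coefficients are zero. Taking the closure, we obtain
$$
D_{(n-1)\mu}=0\quad\text{almost everywhere, for every }\mu\in\mathcal C .
$$

*Step 2: reversibility.* Let $\mu\in\mathcal C$ be positive on $L$. Then $q_{ab}=\{(n-1)\mu(b)+k(a,b)\}/n$ is a positive transition density on $L$. Fix $c\in L$ such that (3) holds for almost every $(a,b)$. Put $\psi(a)=q_{ca}/q_{ac}$ on $L$, and $\psi=0$ elsewhere. Then $\psi(a)q_{ab}=\psi(b)q_{ba}$ almost everywhere.

Integration over $a$ gives
$$
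(n-1)\mu\int\psi+\psi K=n\psi .
$$
Since $\psi$ is finite and $\mu$ is positive on $L$, it follows that $\int\psi<\infty$. After normalization, $\psi=\mu G$, where
$$
G=(n-1)(n-K)^{-1}=\sum_{j\ge0}(n-1)n^{-j-1}K^j .
$$
The series shows that $\mu G$ belongs to $\mathcal C$ and is positive on $L$. We have proved that
$$
(\mu G)(a)\,\bigl\{(n-1)\mu(b)+k(a,b)\bigr\}\quad\text{is symmetric in }(a,b). \tag{10}
$$
Here and below, symmetry is meant almost everywhere on $L\times L$.

*Step 3: variation of $\mu$.* Fix $\mu=pK$, which is positive on $L$, and let $\pi=\mu G$. If $\mathcal C=\{\mu\}$, then (b) holds. Assume otherwise.

For $v\in\mathcal C-\mu$, apply (10) to $\mu+tv$ with $0\le t<1$. The expression is quadratic in $t$, so each of its three coefficients is symmetric. The coefficient of $t^2$ shows that $(vG)(a)v(b)$ is symmetric. Hence every nonzero $v\in\mathcal C-\mu$ is an eigenvector of $G$, and so of $K$. The eigenvalue does not depend on $v$, since $\mathcal C-\mu$ is convex and the midpoint of two eigenvectors with different eigenvalues is not an eigenvector. Thus there is $\rho\in[-1,1]$ with
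$$
vK=\rho v,\qquad vG=\frac{n-1}{n-\rho}\,v\qquad(v\in\mathcal C-\mu).
$$

Define
$$
g_0=(n-\rho)\pi-(n-1)\mu,\qquad Q(a,b)=k(a,b)-g_0(b).
$$
Then $\int g_0=1-\rho$ and $\int Q(a,b)\,db=\rho$. The constant coefficient in (10) is
$$
\pi(a)Q(a,b)+(n-\rho)\pi(a)\pi(b).
$$
The coefficient of $t$, divided by $(n-1)/(n-\rho)$, is
$$
v(a)Q(a,b)+(n-\rho)\{v(a)\pi(b)+\pi(a)v(b)\}.
$$
So $\pi(a)Q(a,b)$ and $v(a)Q(a,b)$ are symmetric. Writing $r=\pi+(r-\mu)-(\pi-\mu)$, we conclude that
$$
r(a)Q(a,b)=r(b)Q(b,a)\qquad\text{for every }r\in\mathcal C. \tag{11}
$$

*Step 4: the partition.* Let $(r_i)$ be a dense sequence in $\mathcal C$, and define $\Phi(a)=(r_i(a)/\pi(a))_{i\ge1}$ on $L$. Compare (11) for $r_i$ with (11) for $\pi$. This shows that, almost everywhere, $Q(a,b)\ne0$ implies $\Phi(a)=\Phi(b)$.

The functions in $L^1$ that equal $\pi$ times a Borel function of $\Phi$ form a closed subspace. This subspace contains $\mathcal C$, and hence contains $g_0$ and almost every $Q(a,\cdot)$. It follows that, for almost every $a\in L$, the function $Q(a,\cdot)$ is a multiple of $\pi\,1_{\{\Phi=\Phi(a)\}}$. Its integral is $\rho$.

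If $\rho=0$, then $Q=0$ on $L\times L$, and (b) holds. If $\rho\ne0$, almost every $a\in L$ lies in a level set of $\Phi$ of positive measure. There are at most countably many such sets. Call them $S_j$, and let $g_j$ be the density proportional to $\pi1_{S_j}$. Then
$$
k_a=g_0+\rho g_j\quad(a\in S_j),\qquad g_0=\sum_j\alpha_jg_j,\qquad\sum_j\alpha_j=1-\rho .
$$
Every element of $\mathcal C$ is a mixture of the $g_j$. This applies in particular to $k_x$ for almost every $x\notin L$. There are at least two cells because $\mathcal C$ is not a single point. Evaluating $k_a\ge0$ on $S_j$, with $a$ in a different cell, gives $\alpha_j\ge0$. For $a\in S_j$ and $a'$ in a different cell, $|\rho|\,\|g_j\|\le\|k_a-k_{a'}\|$, so $\sup_j\|g_j\|<\infty$.

*Step 5: the sign of $\rho$.* Suppose that $\rho<0$. Then $k\ge0$ gives $\alpha_j\ge|\rho|$ for all $j$. For $w\in S_1^{n-1}$ and $a\in S_j$,
$$
\delta_{(w,a)}=\sum_i m_ig_i+\frac\rho n\,g_j,\qquad m_i=\alpha_i+\frac{n-1}{n}\,\rho\,1_{\{i=1\}}>0 .
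$$
Choose $A_1\subset S_1$ and $A_2\subset S_2$ of finite positive measure, and put
$$
\varphi=\frac{1_{A_1}}{m_1\int_{A_1}g_1}-\frac{1_{A_2}}{m_2\int_{A_2}g_2},\qquad
T(w,a,b)=-1_{S_1^{n-1}}(w)\,\varphi(a)\varphi(b).
$$
Condition 1 of Lemma 1 holds, since the integral is minus a square. For $w\in S_1^{n-1}$ and $a\in A_j$, $j=1,2$,
$$
\langle T_x,\delta_x\rangle=\frac{|\varphi(a)|\,|\rho|}{n\,m_j}>0,
$$
and $T_x=0$ for all other $x$. So condition 2 holds too, and $\delta$ is inadmissible. This contradiction shows that $\rho>0$, and (a) holds.

**Sufficiency.** Call an estimator defined on $L^m$, $m\ge0$, *rigid on $L$* if every estimator whose risk is no larger, at all $f\in\mathcal F$ vanishing outside $L$, agrees with it almost everywhere on $L^m$. An estimator that is rigid on $S$ is admissible. We use the following fact, proved in Appendix B.

**Lemma 4.** *Let $\delta$ be a linear density estimator. Suppose that, for every $0\le m\le n$ and every $z\in(S\setminus L)^m$, the estimator $\delta^z:y\mapsto\delta_{(z,y)}$, $y\in L^{n-m}$, is rigid on $L$. Then $\delta$ is rigid on $S$.*

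First consider an estimator identically equal to some $g\in\mathcal F$. It has zero risk at $g$, so it is rigid on $\{g>0\}$ at every sample size. By Lemma 4 it is rigid on $S$. The same argument applies with any measurable set containing $\{g>0\}$ as the sample space, because values of a competitor outside that set only add to its loss.

Now change $k$ on a null set so that (a) or (b) holds without exceptions. In case (b), each $\delta^z$ is a constant density vanishing outside $L$, so it is rigid on $L$. The same is true in case (a) when $m=n$. In case (a) with $m<n$, the estimator $\delta^z$ is a smoothed histogram with sample size $n-m$ and weight $\rho(n-m)/n$, so it is rigid on $L$ by Lemma 3. Lemma 4 completes the proof. ∎

### Proof of Theorem 4

Let $r=\max_iR(f_i,\delta)$. We may assume that $r\le1/100$. The bias–variance decomposition gives $\|f_iK-f_i\|\le\sqrt r$. Since the estimate vanishes outside $L$, the risk at $f_0$ gives $\nu(S\setminus L)\le r$.

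In case (a) of Theorem 3, put $g_0=\sum_j\alpha_jg_j$. In case (b), let $g_0$ be the common value of $k_x$ on $L$, and put $\rho=0$. The function $v=f_1-f_0$ satisfies $\int v=0$, $\|v\|_{L^1}=1/2$ and $|v|\le1$. Hence
$$
\tfrac12-2\sqrt r\le\|vK\|_{L^1}=\Bigl\|\int v(x)(k_x-g_0)\,dx\Bigr\|_{L^1}\le\frac\rho2+2r .
$$
Thus $\rho\ge1/2$, and we are in case (a).

Let $J$ be the number of cells and $p_j=\nu(S_j)$. For independent uniform $Y,Y'$, the variance at $f_0$ is $\mathrm E\|k_Y-k_{Y'}\|^2/(2n)$. Since $\|g_j\|^2\ge1/p_j$,
$$
r\ge\frac{\rho^2}{n}\sum_jp_j\bigl(\nu(L)-p_j\bigr)\|g_j\|^2\ge\frac{\rho^2\,\nu(L)\,(J-1)}{n}.
$$
Therefore $J\le1+5nr$.

Put $u=f_0K$ and $u_i=f_iK$. These are mixtures of the $g_j$, and all the weights of $u$ are positive. So there are points $\xi_j\in\mathbb R^d$ with $u_i=2\xi_{ji}u$ on $S_j$. On that cell,
$$
2u(y)(\xi_{ji}-y_i)=(u_i-f_i)(y)+f_i(y)\{1-u(y)\}.
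$$
The right side has $L^2$ norm at most $3\sqrt r$. Summing over $i$,
$$
\sum_j\int_{S_j}u(y)^2\,|\xi_j-y|^2\,dy\le\frac{9dr}{4}. \tag{12}
$$

The set $\{u<1/2\}$ contains $S\setminus L$ and has measure at most $4r$. With $t=\frac12(4J)^{-1/d}$, the points within distance $t$ of some $\xi_j$ have measure at most $1/4$. Hence the left side of (12) is at least $t^2/8$, and
$$
r\ge\frac{(4J)^{-2/d}}{72d}\ge\frac{\{24\max(1,nr)\}^{-2/d}}{72d}.
$$
Whether $nr\le1$ or $nr>1$, this gives $r\ge c_d\,n^{-2/(d+2)}$. ∎

### Proof of Theorem 5

We may assume that $W$ is bounded. For each $w\in W$, move the origin to $\bar w$, so that $\sum_iw_i=0$. This changes only the constant $C$. All constants below are uniform over $w\in W$.

Given $(w,a)$, let $B$ have density $\delta_{(w,a)}$. Then $B=V+Z$, where $V$ is uniform on the list $w_1,\dots,w_{n-1},a$, and $Z\sim H_{(w,a)}$ is independent of $V$. Put $\tau=\sum_i|w_i|^2w_i$. The odd moments of $Z$ vanish, so
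$$
\mathrm EB=\frac an,\qquad
\mathrm E\bigl[(a\cdot B)|B|^2\bigr]=\frac{|a|^4+a\cdot\tau+\sigma^2|a|^2+2\,\mathrm E(a\cdot Z)^2}{n}.
$$
Consider the antisymmetric polynomial
$$
P(a,b)=\Bigl(a\cdot b+\frac{\sigma_0^2}{n}\Bigr)\bigl(|b|^2-|a|^2\bigr)+\frac{\tau\cdot(b-a)}{n-1}.
$$
In its expectation, the terms $|a|^4$ and $a\cdot\tau$ cancel. Using $\mathrm E|B|^2\ge\sigma^2\ge\sigma_0^2$, we get
$$
\mathrm EP(a,B)=\frac{(\sigma^2-\sigma_0^2)|a|^2+2\,\mathrm E(a\cdot Z)^2+\sigma_0^2\,\mathrm E|B|^2}{n}\ge\gamma:=\frac{\sigma_0^4}{n}. \tag{13}
$$
Also, $\mathrm E|B|^4\le\mathrm E|V|^4+6\kappa^2\,\mathrm E|V|^2+\kappa^4$. By (6), there are $\lambda<1$ and $C_1>0$ such that
$$
\mathrm E|B|^4\le\lambda|a|^4+C_1 . \tag{14}
$$

It remains to truncate $P$. We use a logarithmic cutoff of the kind used by Brown and Hwang (1982) in Blyth's method. For $l>1$, let $\chi(t)$ equal $1$ on $[0,\sqrt l]$, equal $2-2\log t/\log l$ on $[\sqrt l,l]$, and vanish for $t>l$. Put $\eta=\gamma/(2C_1)$ and $M=\max(|a|,|b|)$. For $w\in W$, define
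$$
T(w,a,b)=P(a,b)\,\chi(M)+\eta\,\bigl(|a|^4-|b|^4\bigr)\,1_{\{M\le l\}},
$$
and let $T=0$ for $w\notin W$. This function is bounded and antisymmetric, and it has bounded support. It vanishes when $|a|>l$.

Let $w\in W$ and $|a|\le l$, and put $a_1=\max(|a|,1)$. We have $\chi(M)=\chi(|a|)$ unless $|b|>a_1$. When $|b|>a_1$,
$$
|\chi(M)-\chi(|a|)|\le\frac{2\log(|b|/a_1)}{\log l}\le\frac{2|b|}{a_1\log l},\qquad |P(a,b)|\le C_2\,a_1|b|^3 .
$$
By (14), replacing $\chi(M)$ with $\chi(|a|)$ changes the expectation of the first term of $T$ by at most $C_3(1+|a|^4)/\log l$. Dropping the indicator from the second term adds only negative values. Thus (13) and (14) give
$$
\langle T_x,\delta_x\rangle\ge\gamma\chi(|a|)-\frac\gamma2+\eta(1-\lambda)|a|^4-\frac{C_3(1+|a|^4)}{\log l}.
$$
Suppose that $\eta(1-\lambda)l^2\ge2\gamma$. Treating $|a|\le\sqrt l$ and $|a|>\sqrt l$ separately, we see that the first three terms add up to at least $\gamma/2+\eta(1-\lambda)|a|^4/2$. For large $l$, therefore, $\langle T_x,\delta_x\rangle\ge\gamma/4$.

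Since $\|T_x\|$ is bounded, Lemma 1 applies for a small $\varepsilon>0$. The improvement is strict at every positive density with finite risk. ∎

## Appendix B. Samples containing points outside $L$

We prove Lemma 4. Put $N=S\setminus L$, and assume that $\nu(N)>0$, since otherwise there is nothing to prove. Suppose that $R(f,\delta')\le R(f,\delta)$ for all $f\in\mathcal F$.

We may take $\delta'$ to be symmetric in the observations. Indeed, symmetrization does not increase the risk. If the symmetrization of $\delta'$ equals $\delta$, then $R(p,\delta')=R(p,\delta)+\mathrm E_p\|\delta'_X-\delta_X\|^2$, so $\delta'=\delta$.

We show by induction on $m$ that $\delta'=\delta$ almost everywhere on the samples with exactly $m$ points in $N$. The case $m=0$ is part of the hypothesis. Suppose that the claim holds for all smaller values than $m\ge1$.

Let $f,h\in\mathcal F$ vanish outside $L$ and outside $N$, respectively. The risk difference at $(1-\varepsilon)f+\varepsilon h$ is a polynomial in $\varepsilon$ with finite coefficients. By the induction hypothesis, it has no terms of degree below $m$. Letting $\varepsilon\to0$ gives
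$$
\int_{N^m}\bigl\{R(f,\delta'^{\,\zeta})-R(f,\delta^\zeta)\bigr\}\prod_{i=1}^mh(\zeta_i)\,d\zeta\le0, \tag{15}
$$
where the risks refer to samples of size $n-m$ from $f$.

Fix $f_*\in\mathcal F$ that is positive exactly on $L$. Let $\mathcal H$ be the Hilbert space of estimators on $L^{n-m}$ with squared norm $\mathrm E_{f_*}\|\cdot\|^2$. By (15), the map $\zeta\mapsto\delta'^{\,\zeta}\in\mathcal H$ is square integrable on $A^m$ for every $A\subset N$ of finite measure.

Choose successively finer countable partitions of $N$ into sets of finite measure that together generate its $\sigma$-field. For $z\in N^m$, let $h_{i,s}$ be the uniform density on the cell containing $z_i$ in the $s$th partition. For almost every $z$, all these cells have positive measure, and the martingale convergence theorem in Hilbert space gives, as $s\to\infty$,
$$
\int\|k_x-k_{z_i}\|^2h_{i,s}(x)\,dx\to0\quad(1\le i\le m),\qquad
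\int\delta'^{\,\zeta}\prod_ih_{i,s}(\zeta_i)\,d\zeta\to\delta'^{\,z}\ \text{ in }\mathcal H. \tag{16}
$$
Fix such a $z$.

Let $c=(c_1,\dots,c_m)$ range over the vectors of nonnegative integers with sum $m$. Write $\delta^{[c]}$ for $\delta^\zeta$ when $\zeta$ lists each $z_i$ exactly $c_i$ times. Let $e_{c,s}$ be the average of $\delta'^{\,\zeta}$ when the coordinates of $\zeta$ are independent and $c_i$ of them have density $h_{i,s}$.

Take $h=\sum_i\omega_ih_{i,s}$ in (15), with positive weights $\omega_i$ adding up to one. Jensen's inequality and the first part of (16) give
$$
\limsup_{s\to\infty}\sum_c\binom mc\omega^c\bigl\{R(f,e_{c,s})-R(f,\delta^{[c]})\bigr\}\le0,
$$
where $\omega^c=\prod_i\omega_i^{c_i}$.

Taking $f=f_*$ shows that the finitely many sequences $(e_{c,s})_s$ are bounded in $\mathcal H$. By weak compactness and Mazur's lemma, there are convex combinations of their tails, with the same coefficients for all $c$, that converge in $\mathcal H$ to limits $e_c$. Passing to a subsequence, we may assume convergence almost everywhere on $L^{n-m}$. Convexity and Fatou's lemma then give, for all $f$ and $\omega$,
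$$
\sum_c\binom mc\omega^c\bigl\{R(f,e_c)-R(f,\delta^{[c]})\bigr\}\le0. \tag{17}
$$

Finally, take $\omega_i$ proportional to $t^{(m+1)^i}$. Different vectors $c$ then give different powers of $t$. Letting $t\to0$ shows that the vector $c$ with the lowest power satisfies $R(f,e_c)\le R(f,\delta^{[c]})$ for all $f$. Since $\delta^{[c]}$ is rigid on $L$, we get $e_c=\delta^{[c]}$, and this term disappears from (17). Repeating the argument gives $e_c=\delta^{[c]}$ for every $c$.

For $c=(1,\dots,1)$, the second part of (16) identifies $e_c$ with $\delta'^{\,z}$. Hence $\delta'^{\,z}=\delta^z$ for almost every $z\in N^m$, which completes the induction. ∎
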